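\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\title{A Fractional Analogue of the Molloy--Reed Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
King, Lu, and Peng classified the connected graphs whose fractional chromatic number $\chi_f$ is at least their maximum degree $\Delta$. For $\Delta\geq 4$, they showed that all other connected graphs satisfy $\chi_f\leq \Delta-\frac{2}{67}$. We extend the classification down to about $\Delta-\sqrt{\Delta}$. If $\Delta\geq 99$ and $\chi_f(G)>\Delta+2-\lfloor\sqrt{\Delta+1}\rfloor$, then $\chi_f(G)$ equals the fractional chromatic number of a closed neighborhood in $G$. For every such $\Delta$, no smaller integer can serve as the threshold. More precisely, suppose that $k\geq1$ and $\Delta+1\geq (k+2)\max\{k+2,10\}$. Then $\chi_f(G)>\Delta-k$ if and only if $G$ contains the join of $K_{\Delta-2k}$ with a graph $H$ that has at most $2k+1$ vertices and satisfies $\chi_f(H)>k$.
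\end{abstract}

\section{Introduction}

A graph whose chromatic number is close to its maximum degree usually has a small subgraph that accounts for this. Let $G$ be a finite simple graph with maximum degree $\Delta(G)\leq\Delta$, clique number $\omega(G)$, and chromatic number $\chi(G)$. For $\Delta\geq 3$, Brooks' theorem \cite{brooks} says that $\chi(G)>\Delta$ only if $G$ contains $K_{\Delta+1}$. Borodin and Kostochka \cite{bk} conjectured that for $\Delta\geq 9$ we have $\chi(G)>\Delta-1$ only if $G$ contains $K_\Delta$. Reed \cite{reed} proved this for large $\Delta$. Recent preprints of Wang \cite{wang} and of Rabern and Vlessis \cite{rv} prove it in full.

With fewer colors, cliques are not the only obstructions. Farzad, Molloy, and Reed \cite{fmr} listed the obstructions to $(\Delta-k)$-coloring for $k\leq 5$ and large $\Delta$. Molloy and Reed \cite{mr} proved, for sufficiently large $\Delta$ and for $k$ up to roughly $\sqrt{\Delta}$, that $G$ is $(\Delta-k)$-colorable whenever all of its closed neighborhoods are.

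We study the corresponding question for fractional colorings. A {\it fractional coloring} of $G$ assigns a number $\mu(I)\geq 0$ to each independent set $I$ so that $\sum_{I\ni v}\mu(I)\geq 1$ for every vertex $v$. The {\it fractional chromatic number} $\chi_f(G)$ is the least possible value of $\sum_I\mu(I)$. By linear programming duality, it is also the largest total weight of a nonnegative vertex weighting in which every independent set has weight at most $1$. The {\it join} $G_1\vee G_2$ consists of disjoint copies of $G_1$ and $G_2$ and all edges between them. It satisfies $\chi_f(G_1\vee G_2)=\chi_f(G_1)+\chi_f(G_2)$.

King, Lu, and Peng \cite{klp} proved that a connected $K_\Delta$-free graph with maximum degree $\Delta\geq 4$ has $\chi_f\leq\Delta-\frac{2}{67}$, unless it is the square $C_8^2$ or the strong product $C_5\boxtimes K_2$. Edwards and King \cite{ek} enlarged the gap for $\Delta\geq 6$, and Hu and Peng \cite{hp} obtained the gap $\frac18$ for all $\Delta\geq 4$. For $\Delta=3$ the optimal gap is $\frac15$, by a theorem of Dvo\v{r}\'ak, Sereni, and Volec \cite{dsv}. For $\Delta\geq 9$, the results of \cite{wang,rv} give the gap $1$, which cannot be improved because of $K_{\Delta-1}$. To go further, one must describe all graphs above a lower threshold.

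Let $N[v]$ be the closed neighborhood of $v$, and put
$$\ell(G)=\max_{v\in V(G)}\chi_f(G[N[v]]).$$
Clearly $\omega(G)\leq\ell(G)\leq\chi_f(G)$. We show that the second inequality is an equality whenever $\chi_f(G)$ is within about $\sqrt\Delta$ of $\Delta$.

\begin{theorem}\label{main}
If $\Delta\geq 99$ and $\Delta(G)\leq\Delta$, then
$$\chi_f(G)\leq\max\left\{\ell(G),\ \Delta+2-\left\lfloor\sqrt{\Delta+1}\right\rfloor\right\}.$$
For every such $\Delta$, the statement becomes false if the second term is replaced by a smaller integer.
\end{theorem}

The theorem of Molloy and Reed does not give this. It bounds $\chi_f(G)$ in terms of the ordinary chromatic numbers of the closed neighborhoods, and these can exceed the fractional ones by an arbitrarily large amount.

For the second assertion we use the reducer construction from \cite{ehk,mr}. Let $k\geq1$ and $k+3\leq\Delta+1<(k+2)^2$. Put $t=\Delta-k$, so that $2\leq t\leq(k+1)(k+2)$. Take a clique $K$ of size $t-1$, a clique $Q$ of size $t$, and an independent set $S$ of size $k+2$. Add all edges between $K$ and $S$. Join each vertex of $Q$ to one vertex of $S$, spreading these edges over $S$ as evenly as possible. The resulting graph $G$ has maximum degree $\Delta$. No vertex of $S$ is adjacent to all of $Q$, so each closed neighborhood is $t$-colorable. Now give weight $k+1$ to each vertex of $K$ and weight $1$ to all other vertices. Every independent set has weight at most $k+2$, and the total weight is $t(k+2)+1$. Hence
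\begin{equation}\label{example}
\ell(G)=\Delta-k\qquad\mbox{and}\qquad\chi_f(G)\geq\Delta-k+\frac1{k+2}.
\end{equation}
The choice $k=\lfloor\sqrt{\Delta+1}\rfloor-1$ proves the second assertion of Theorem \ref{main}.

The first assertion is the case $k=\lfloor\sqrt{\Delta+1}\rfloor-2$ of the following classification.

\begin{theorem}\label{class}
Let $k\geq1$ and $\Delta$ be integers such that
\begin{equation}\label{hyp}
\Delta+1\geq(k+2)\max\{k+2,\,10\},
\end{equation}
and let $\Delta(G)\leq\Delta$. Then $\chi_f(G)>\Delta-k$ if and only if $G$ contains $K_{\Delta-2k}\vee H$ for some graph $H$ with $|V(H)|\leq 2k+1$ and $\chi_f(H)>k$. In that case, $H$ can be chosen so that
$$\chi_f(G)=\Delta-2k+\chi_f(H).$$
\end{theorem}

For each $k$, the list of graphs $H$ is finite and does not depend on $\Delta$. For $k\geq8$, condition (\ref{hyp}) reads $\Delta+1\geq(k+2)^2$, and (\ref{example}) shows that it cannot be relaxed. For $k=2$ we get an explicit statement, since $C_5$ is the only imperfect graph with at most five vertices.

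\begin{corollary}
Let $\Delta\geq39$ and $\Delta(G)\leq\Delta$. If $\chi_f(G)>\max\{\omega(G),\Delta-2\}$, then $G$ contains $K_{\Delta-4}\vee C_5$ and $\chi_f(G)=\Delta-\frac32$.
\end{corollary}

\noindent{\bf Remark:} We conjecture that Theorem \ref{main} holds for all $\Delta\geq9$. It fails for $\Delta=8$, where $C_5\boxtimes K_3$ has $\ell=6$ and $\chi_f=\frac{15}2$. The case $k=1$ follows from Brooks' theorem and \cite{wang,rv}. What we do not settle is therefore the finite set of pairs with $2\leq k\leq7$ and $(k+2)^2\leq\Delta+1<10(k+2)$. We also do not determine the best real threshold in Theorem \ref{main}. With $q=\lfloor\sqrt{\Delta+1}\rfloor$, it lies between $\Delta+1-q+\frac1{q+1}$ and $\Delta+2-q$.

\medskip
Call a graph {\it critical} if deleting any vertex lowers its fractional chromatic number. Call a vertex {\it universal} if it is adjacent to all other vertices. Theorem \ref{class} rests on two lemmas about critical graphs.

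\begin{lemma}\label{many}
Let $G$ be critical with $\Delta(G)\leq\Delta$ and $\chi_f(G)>\Delta-k$, where $k$ is an integer. If $G$ has a universal vertex, then it has at least $\Delta-2k$ of them.
\end{lemma}

\begin{lemma}\label{one}
Suppose that $k\geq 1$ and $\Delta$ satisfy (\ref{hyp}). Then every critical graph $G$ with $\Delta(G)\leq\Delta$ and $\chi_f(G)>\Delta-k$ has a universal vertex.
\end{lemma}

To deduce Theorem \ref{class}, suppose $\chi_f(G)>\Delta-k$ and take a minimal induced subgraph with the same fractional chromatic number. It is critical. By the two lemmas it has at most $\Delta+1$ vertices, of which at least $\Delta-2k$ are universal. So it has the required form. The converse follows from the formula for joins.

The proof of Lemma \ref{one} uses several earlier ideas. The papers \cite{klp,ek} already combine independent transversals of large cliques with the bound $\chi_f\leq(\Delta+\omega+1)/2$. Our inequality (\ref{reedcount}) adapts the count in the proof of that bound \cite[Chapter 21]{mrbook}. Lemma \ref{haxell} is a rooted form of Haxell's argument \cite{haxell}, close to those in \cite{abz,king}. Arguments with an extremal vertex weighting appear in \cite{abz,ms}.

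In Section 2 we set up the weighting and prove Lemma \ref{many}. In Section 3 we prove Lemma \ref{one}, apart from one inequality. That inequality, which is where the exact value $(k+2)^2$ matters, is proved in Section 4.

\section{Proof of Lemma \ref{many}}

We write $N(v)$ for the neighborhood of $v$ and $d(v)$ for its degree. For a vertex set $Y$, let $N(Y)$ and $N[Y]$ be the unions of the neighborhoods and of the closed neighborhoods of its vertices, and let $d_Y(v)=|N(v)\cap Y|$. For disjoint sets $A$ and $B$, let $E(A,B)$ be the set of edges between them.

Let $G$ be a critical graph with $\Delta(G)\leq\Delta$. Put
$$D=\Delta+1,\qquad c=\chi_f(G),\qquad s=D-c.$$
Fix a nonnegative weighting $w$ with $w(V(G))=c$ and $w(I)\leq1$ for every independent set $I$. All weights are positive, since $w(v)=0$ would give $\chi_f(G-v)\geq c$. We say $u$ is {\it lighter} than $v$ if $w(u)<w(v)$. An independent set is {\it tight} if it has weight $1$.

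Fix also an optimal fractional coloring $\mu$, and call the sets $I$ with $\mu(I)>0$ {\it colors}. The {\it measure} of a family of colors is the sum of $\mu$ over it, and we write $\int f$ for $\sum_I\mu(I)f(I)$. The total measure is $c$. By complementary slackness, every color is tight, and the colors containing a given vertex have measure exactly $1$. Thus $\int|I\cap A|=|A|$ and $\int w(I\cap A)=w(A)$ for every vertex set $A$.

If $I$ is tight and $Y$ is independent, then $(I\setminus N[Y])\cup Y$ is independent, so
\begin{equation}\label{swap}
w(Y)\leq w(I\cap N[Y]).
\end{equation}
In particular, the {\it excess} $\eps_I(v)=|I\cap N[v]|-1$ is nonnegative. We have
\begin{equation}\label{excess}
0\leq\int\eps_I(v)=d(v)+1-c\leq s.
\end{equation}

\begin{lemma}\label{nbr}
Let $A\subseteq N(v)$, and let $\lambda$ be the measure of the colors $I$ with $w(I\cap A)\geq w(v)$. Then $|A|\leq d(v)+1-c+\lambda$. Consequently $|A|\leq s+w(A)/w(v)$, and $v$ has at most $2(d(v)+1-c)$ lighter neighbors.
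\end{lemma}

\noindent{\bf Proof:} We always have $|I\cap A|\leq\eps_I(v)+1$. If $w(I\cap A)<w(v)$, then by (\ref{swap}) the set $I\cap N[v]$ has a vertex outside $A$, so $|I\cap A|\leq\eps_I(v)$. Integrating gives the first assertion. The second holds because $\lambda\leq w(A)/w(v)$. If $A$ is the set of lighter neighbors, then each color counted by $\lambda$ has at least two vertices in $A$. So $\lambda\leq|A|/2$, which gives the third. \hfill$\square$

\begin{lemma}\label{clique}
Let $Y$ be an independent set and $U$ a clique. If $w(N(u)\cap Y)>w(u)$ for every $u\in U$, then $|U|\leq s|Y|$.
\end{lemma}

\noindent{\bf Proof:} Let $I$ be a color containing some $u\in U$. By (\ref{swap}) applied to $N(u)\cap Y$, some $y\in N(u)\cap Y$ has a vertex of $I\setminus\{u\}$ in its closed neighborhood. Thus $\sum_{y\in Y}\eps_I(y)\geq1$. The colors meeting $U$ have measure $|U|$, so the lemma follows from (\ref{excess}). \hfill$\square$

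\medskip
\noindent{\bf Proof of Lemma \ref{many}:} Let $v$ be universal, and put $n=|V(G)|=d(v)+1\leq D$. The only independent set containing $v$ is $\{v\}$, so $w(v)=1$. A vertex that is not universal lies in an independent set of size two, so it is lighter than $v$. By Lemma \ref{nbr}, the number of universal vertices is at least
$$n-2(n-c)\geq2c-D>\Delta-2k-1.$$
This number is an integer, so it is at least $\Delta-2k$. \hfill$\square$

\section{Proof of Lemma \ref{one}}

Fix $k$ and $\Delta$ satisfying (\ref{hyp}), and let $G$ be a counterexample with as few vertices as possible. We keep the notation of Section 2. Then
$$s<k+1,\qquad D\geq(k+2)^2,\qquad D\geq10k+20.$$
By Lemma \ref{nbr}, every vertex has at most $2k+1$ lighter neighbors.

A clique is {\it flat} if all its vertices have the same weight. A {\it core} is a maximal flat clique with at least $D-4k-4$ vertices. For a core $K$, let $w_K$ be the weight of each of its vertices, and put
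$$m=|K|\geq6k+16,\qquad e=D-m\leq4k+4.$$
A {\it companion} of $K$ is a vertex outside $K$ that is adjacent to all of $K$. Let $S$ be the set of companions, and call $X=K\cup S$ the {\it cluster} of $K$. The symbols $m,e,S,X$ always refer to the core under discussion. A vertex of $K$ has at most $e-|S|$ neighbors outside $X$, and a companion has at most $e-1$.

\begin{lemma}\label{cores}
Cores have the following properties.
\begin{enumerate}
\item[(i)] A vertex outside $X$ has at most $2k+1$ neighbors in $K$.
\item[(ii)] Every companion has weight less than $w_K$, and $|S|\leq\min\{e,2k+1\}$.
\item[(iii)] Distinct cores have disjoint clusters.
\item[(iv)] Let $K_1,\ldots,K_j$ be distinct cores. Let $Y$ be an independent set of at most two vertices outside their clusters. Then $|N(Y)\cap(K_1\cup\cdots\cup K_j)|<(k+1)(j+4)$. If $j=1$, this number is at most $3k+2$.
\end{enumerate}
\end{lemma}

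\noindent{\bf Proof:} (i) A vertex $y\notin X$ has a non-neighbor $r\in K$. Lemma \ref{clique}, applied to $\{y,r\}$ and the clique $N(y)\cap K$, gives $|N(y)\cap K|\leq2s<2k+2$.

(ii) A companion cannot have weight $w_K$, since $K$ is maximal. It cannot have larger weight, since it would then have $m>2k+1$ lighter neighbors. So the companions are lighter neighbors of each vertex of $K$, and the bound on $|S|$ follows.

(iii) If the clusters of $K$ and $K'$ share a vertex $v$, then $K\cup K'\subseteq N[v]$. Hence $|K\cap K'|\geq D-8k-8>2k+1$, and so $w_K=w_{K'}$. By (i), a vertex of $K'\setminus K$ would be a companion of $K$, contrary to (ii). By symmetry, $K=K'$.

(iv) By (i), we can choose $r_i\in K_i\setminus N(Y)$ for each $i$. If $j=1$, apply Lemma \ref{clique} to $Y\cup\{r_1\}$ and $N(Y)\cap K_1$ to get the bound $3s<3k+3$.

For general $j$, let $I$ be a color, and suppose $u\in I\cap K_i$ is adjacent to $y\in Y$. Since $w(y)+w(r_i)>w(u)$, inequality (\ref{swap}) shows that $\eps_I(r_i)\geq1$ or $\eps_I(y)\geq1$. In the second case $y$ has at most $2\eps_I(y)$ neighbors in $I$. Therefore
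$$|I\cap N(Y)\cap(K_1\cup\cdots\cup K_j)|\leq\sum_{i=1}^j\eps_I(r_i)+2\sum_{y\in Y}\eps_I(y).$$
By (\ref{excess}), the integral of the right side is at most $s(j+4)$. \hfill$\square$

\medskip
Put $L=2k+5$. A core and its cluster are {\it large} if $e\leq L$, and {\it small} otherwise. A large core has at least $8k+15$ vertices. Let $R$ be the union of the large cores, let $Z$ be the union of their clusters, and let $W=V(G)\setminus Z$.

Let $I$ be a color. Choose some large clusters with $w(I\cap X)=w_K$, and in each of them replace $I\cap X$ by one vertex of $K$. If the resulting set is independent, we call it a {\it variant} of $I$. Every variant is tight, and $I$ is a variant of itself. Fix a variant $I_0$ that meets as many large cores as possible. A large core is {\it occupied} for $I$ if it meets $I_0$, and {\it empty} for $I$ otherwise. If $K$ is empty, then $I_0\cap X=I\cap X\subseteq S$. If $w(I\cap X)\neq w_K$, then $K$ is empty.

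Most vertices of $I_0\cap R$ can be moved within their cores. The next lemma provides a set $F_I$ that omits the movable vertices but still dominates $W$ as a tight set would.

\begin{lemma}\label{fixed}
For each color $I$ there is an independent set $F_I$ with the following properties.
\begin{enumerate}
\item[(a)] $F_I\setminus R=I_0\setminus R$, and $F_I$ meets no empty core.
\item[(b)] If $Y\subseteq W$ is independent and $|Y|\leq2$, then $w(Y)\leq w(F_I\cap N[Y])$.
\item[(c)] If $K$ is empty and $w(I\cap X)\leq w_K$, then every vertex of $K$ has a neighbor in $F_I\setminus X$.
\item[(d)] The large cores meeting $F_I$ contain in total at least $2L\,|F_I\cap R|$ vertices that have a neighbor in $F_I$ outside their own cluster.
\end{enumerate}
\end{lemma}

We prove Lemma \ref{fixed} at the end of this section. Let $\beta(v)$ be the measure of the colors $I$ with $v\in F_I$. By (a), we have $\beta(v)=1$ on $W$ and $\beta(v)\leq1$ on $Z\setminus R$. For $v\in Z$, let $d^*(v)$ be the number of neighbors of $v$ outside its cluster. For a large core $K$, let $\phi_K$ be the measure of the colors to which (c) applies. These include all colors with $w(I\cap X)<w_K$.

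\begin{lemma}\label{supply}
Every large core $K$ satisfies
$$\sum_{x\in S}\beta(x)d^*(x)\leq|K|\,\phi_K.$$
Equality holds only if $\phi_K=0$ and every independent subset of $X$ has weight at most $w_K$.
\end{lemma}

Section 4 contains the proof of Lemma \ref{supply}. For a color $I$ and a vertex $u\in I\cap W$, put
$$P_I(u)=\{v\in W: F_I\cap N[v]=\{u\}\}.$$
For $u\in W$, let $p(u)=\sum_{I\ni u}\mu(I)|P_I(u)|$. This is an average of the numbers $|P_I(u)|$. Define
$$\sigma=(D-2s)|W|-\sum_{u\in W}p(u).$$

\begin{lemma}\label{sparse}
If $W\neq\emptyset$, then $\sigma>0$.
\end{lemma}

\noindent{\bf Proof:} Let $u\in I\cap W$, and write $P=P_I(u)\subseteq N[u]$. By Lemma \ref{fixed}(b), every vertex of $P$ has weight at most $w(u)$, and so does every non-adjacent pair in $P$. Hence the set $Q$ of vertices of $P$ with weight $w(u)$ is a flat clique containing $u$. Each vertex of $P\setminus Q$ is adjacent to all of $Q$, and $|P\setminus Q|\leq2k+1$.

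If $u$ lies in no cluster, then $|Q|\leq D-4k-5$. Thus $p(u)\leq D-2k-4<D-2s$.

The remaining vertices of $W$ are partitioned into small clusters. Let $X=K\cup S$ be one of them. If $u\in S$, then $P$ misses $K$, whose vertices have larger weight, so $|P|\leq e$. Now let $u\in K$. If $P\subseteq X$, then $|P|\leq m+|S|$. Otherwise some vertex outside $X$ is adjacent to all of $P\cap K$. Lemma \ref{cores}(i) then gives $|P|\leq e+2k+1<m$.

Since $D-2s>m+e-2k-2$, we obtain
\begin{eqnarray*}
(D-2s)|X|-\sum_{u\in X}p(u)&>&(m+|S|)(m+e-2k-2)-m(m+|S|)-e|S|\\
&=&m(e-2k-2)-(2k+2)|S|.
\end{eqnarray*}
The product $(D-e)(e-2k-2)$ increases with $e$ in the range $2k+6\leq e\leq4k+4$. So the last expression is at least
$$4(D-2k-6)-(2k+2)(2k+1).$$
This is nonnegative: use $D\geq(k+2)^2$ if $k\geq5$, and $D\geq10k+20$ if $k\leq4$. Summing over all parts of $W$ proves the lemma. \hfill$\square$

\medskip
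\noindent{\bf Proof of Lemma \ref{one}:} Sums over $K$ will range over the large cores. Put $\psi=\sum_{r\in R}\beta(r)=\int|F_I\cap R|$.

For a color $I$, count the pairs $(u,r)$ of adjacent vertices such that $u\in F_I$, $r\in R$, and $u$ is outside the cluster of $r$. Parts (c) and (d) of Lemma \ref{fixed} concern different cores, so their lower bounds on this count add. Integrating gives
\begin{equation}\label{corecount}
\sum_K|K|\phi_K+2L\psi\leq|E(W,R)|+\sum_{u\in Z}\beta(u)\bigl(d^*(u)-d_W(u)\bigr).
\end{equation}

Next let $v\in W$. The set $F_I\cap N[v]$ is nonempty by Lemma \ref{fixed}(b). Either it meets $Z$, or it has at least two vertices in $W$, or $v$ lies in some $P_I(u)$. Therefore
\begin{equation}\label{reedcount}
2\leq|F_I\cap W\cap N[v]|+2|F_I\cap Z\cap N(v)|+|\{u:v\in P_I(u)\}|.
\end{equation}
The integral of the first term on the right is at most $D-d_Z(v)$. Integrate (\ref{reedcount}), sum over $v\in W$, and use $2c-D=D-2s$. This gives
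$$\sigma+|E(W,Z)|\leq2\sum_{u\in Z}\beta(u)d_W(u).$$
Since $\beta\leq1$ on $Z\setminus R$, it follows that
\begin{equation}\label{wcount}
\sigma+|E(W,R)|\leq\sum_{x\in Z\setminus R}\beta(x)d_W(x)+2\sum_{r\in R}\beta(r)d_W(r).
\end{equation}

Add (\ref{corecount}) and (\ref{wcount}). Each $r\in R$ has $d^*(r)+d_W(r)\leq2L$, so the vertices of $R$ contribute at most $2L\psi$ to the right side. We are left with
$$\sigma+\sum_K\Bigl(|K|\phi_K-\sum_{x\in S}\beta(x)d^*(x)\Bigr)\leq0.$$
By Lemmas \ref{supply} and \ref{sparse}, the set $W$ is empty and every large core gives equality in Lemma \ref{supply}.

Since $W$ is empty, there is a large core $K$. As $\phi_K=0$, every color has $w(I\cap X)\geq w_K$, so $w(X)\geq c\,w_K$. Every independent subset of $X$ has weight at most $w_K$. Hence $\chi_f(G[X])\geq c$, and $V(G)=X$ because $G$ is critical. The vertices of $K$ are then universal, a contradiction. \hfill$\square$

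\medskip
For Lemma \ref{fixed} we need a fact about independent transversals. Let $V_1,\ldots,V_n$ be disjoint vertex sets, called {\it classes}. A {\it transversal} is an independent set consisting of one vertex from each class. For $J\subseteq\{1,\ldots,n\}$, write $V_J=\bigcup_{i\in J}V_i$.

\begin{lemma}\label{haxell}
Suppose that a transversal exists and that every transversal meets a set $U$. Then there are a transversal $T$, a nonempty set $J$, and a set $C\subseteq V_J$ with $|C|\leq|J|-1$ such that every vertex of $V_J\setminus U$ has a neighbor in $C\cup(T\cap V_J)$ outside its own class.
\end{lemma}

\noindent{\bf Proof:} Delete all edges inside classes. Consider a transversal $T$ and a sequence $x_1,\ldots,x_j$, where $j\geq0$. Put $T_0=T\cap U$ and $T_i=T\cap N(x_i)$. Call this a {\it configuration} if the following hold for $1\leq i\leq j$.
\begin{itemize}
\item $T_{i-1}\neq\emptyset$ and $x_i\notin U$.
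\item The class of $x_i$ meets $T_0\cup\cdots\cup T_{i-1}$.
\item $x_i$ has no neighbor in $\{x_1,\ldots,x_{i-1}\}\cup T_0\cup\cdots\cup T_{i-1}$.
\end{itemize}
The sets $T_i$ are disjoint, so $j\leq n$. Choose a configuration for which the vector $(|T_0|,\ldots,|T_j|,\infty)$ is lexicographically least.

Suppose $T_j=\emptyset$. Then $j\geq1$, and the class of $x_j$ contains a vertex $z\in T_i$ for some $i<j$. Replace $z$ by $x_j$ in $T$ and keep only $x_1,\ldots,x_i$. This is a configuration with sets $T_0,\ldots,T_{i-1},T_i\setminus\{z\}$, contrary to our choice. So all the $T_i$ are nonempty.

Let $J$ index the classes meeting $T_0\cup\cdots\cup T_j$, and let $C=\{x_1,\ldots,x_j\}$. Then $|J|\geq j+1$. A vertex of $V_J\setminus U$ with no neighbor in $C\cup(T\cap V_J)$ could be appended to the sequence, which would make the vector smaller. \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{fixed}:} Put $F_0=I_0\setminus R$. Consider the sets $F\supseteq F_0$ that satisfy (d) and lie in an independent set consisting of $F_0$ and one vertex from each occupied core. The set $F_0$ is one of them. Let $F=F_I$ be a largest one. Then (a) and (d) hold. Call an occupied core {\it free} if it misses $F$. In that case its whole cluster misses $F$.

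\medskip
\noindent{\bf Claim:} Let $Y$ be an independent set of at most two vertices outside the clusters of the free cores. Then there is a set $T$, consisting of one vertex from each free core, such that $F\cup T$ is independent and $T\cap N(Y)=\emptyset$.

\medskip
\noindent{\bf Proof of the claim:} For each free core, form the class of its vertices that have no neighbor in $F$. These classes have a transversal. If the claim fails, apply Lemma \ref{haxell} with $U=N(Y)$ to obtain $T$, $J$, and $C$. Put $j=|J|$ and $F'=F\cup(T\cap V_J)$.

Consider the vertices of the $j$ cores indexed by $J$ that have no neighbor in $F'$ outside their own cluster. Each of them lies in $N(Y)$ or is adjacent to a vertex of $C$ in another core. By Lemma \ref{cores}(iv), there are at most $3k+2$ of them if $j=1$. If $j\geq2$, there are at most
$$L(j-1)+(k+1)(j+4)-1=(3k+6)j+2(k-1).$$
In both cases their number is at most $(4k+5)j$. Each large core has at least $8k+15=2L+(4k+5)$ vertices. Thus $F'$ satisfies (d), contrary to the choice of $F$. This proves the claim.

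\medskip
The set $F\cup T$ in the claim has the same weight as $I_0$, so it is tight. Applying (\ref{swap}) to it gives (b).

For (c), suppose that some $r\in K$ has no neighbor in $F\setminus X$. Apply the claim with $Y=\{r\}$. The set $(F\setminus X)\cup T\cup\{r\}$ is independent and has weight $1-w(I\cap X)+w_K$. This forces $w(I\cap X)=w_K$. The set is then a variant of $I$ that meets more large cores than $I_0$, a contradiction. \hfill$\square$

\section{Proof of Lemma \ref{supply}}

Let $K$ be a core. An independent set $A\subseteq S$ is {\it overweight} if $w(A)>w_K$. Lemma \ref{clique} with $U=K$ shows that
\begin{equation}\label{oversize}
m\leq s|A|\qquad\mbox{for every overweight set }A.
\end{equation}
In the other direction, Lemma \ref{nbr} gives $w(A)/w_K\geq|A|-s$ for all $A\subseteq S$. Therefore
\begin{equation}\label{bigover}
\mbox{every independent set of at least }k+2\mbox{ companions is overweight.}
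\end{equation}
If $e\leq2k+1$, then $m\geq(k+2)^2-2k-1>(k+1)^2$. We first determine when such a core can have an overweight set.

\begin{lemma}\label{over}
Suppose that $e\leq2k+1$ and that $S$ contains an overweight set. Then $S$ is independent, $|S|=k+2$, $w(S)\leq\frac{k+2}{k+1}w_K$, and $e\geq k+3$.
\end{lemma}

\noindent{\bf Proof:} By (\ref{oversize}), every overweight set has at least $k+2$ vertices. By (\ref{bigover}), there is an overweight set $A$ with exactly $k+2$ vertices. Its proper subsets have weight at most $w_K$, so averaging gives $w(A)\leq\frac{k+2}{k+1}w_K$.

Suppose that $z\in S\setminus A$. Apply Lemma \ref{nbr} to $A\cup\{z\}$ and a vertex of $K$. Since $k+3-s>2$, we get $w(A)+w(z)>2w_K$. For $x\in A$ we have $w(A\setminus\{x\})\leq w_K$, and so $w(x)+w(z)>w_K$. No pair is overweight, so $z$ is adjacent to all of $A$. Hence a color containing $z$ has weight less than $w_K$ on $A\cup\{z\}$. The number $\lambda$ in Lemma \ref{nbr} is therefore at most $w(A)/w_K\leq\frac32$. That lemma now gives $k+3\leq s+\frac32$, which is false. Thus $S=A$.

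Finally, (\ref{oversize}) gives $m<(k+1)(k+2)\leq D-(k+2)$, so $e\geq k+3$. \hfill$\square$

\begin{lemma}\label{square}
Under the assumptions of Lemma \ref{over}, we have $e\geq k+4$.
\end{lemma}

\noindent{\bf Proof:} Suppose that $e=k+3$. Then each vertex of $K$ has at most one neighbor outside $X$, and
$$w(X)<(m+2)w_K=(\Delta-k)w_K<c\,w_K.$$
So some color $I$ has $w(I\cap X)<w_K$. By (\ref{swap}), each vertex of $K$ has a neighbor in $I\setminus X$. Let $Y$ be the set of these neighbors. It is independent, and $|Y|\geq2$ by Lemma \ref{cores}(i).

Take any distinct $y,y'\in Y$, and form $G'$ from $G-X$ by adding the edge $yy'$. Both ends have lost a neighbor in $K$, so $\Delta(G')\leq\Delta$. An independent set of $G'$ omits $y$ or $y'$, so in $G$ it can be extended by a vertex of $K$. Its weight is thus at most $1-w_K$. Hence
$$\chi_f(G')\geq\frac{c-w(X)}{1-w_K}>c.$$

Let $G''$ be a critical induced subgraph of $G'$ with $\chi_f(G'')>c$. It contains $y$ and $y'$, since it is not a subgraph of $G$. By the minimality of $G$ and Lemma \ref{many}, it has at least $D-2k-3$ universal vertices other than $y$ and $y'$. They form a clique of $G$. All but at most $2k+1$ of them have the largest weight in this clique. This gives a flat clique with at least $D-4k-4$ vertices, which lies in a core $K'$.

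Let $X'=K'\cup S'$ be the cluster of $K'$. By Lemma \ref{cores}(i), we have $V(G'')\subseteq X'$. As $y$ and $y'$ are non-adjacent in $G$, both lie in $S'$. Clusters are disjoint, so keeping $y$ fixed and varying $y'$ shows that $Y\subseteq S'$.

By (\ref{excess}) applied to $G''$, the degree of $y$ in $G''$ is greater than $c-1$, hence at least $\Delta-k$. This degree is at most $\Delta-d_K(y)+1$. So $d_K(y)\leq k+1$, and this holds for every $y\in Y$. Since $m>(k+1)^2$, we get $|Y|\geq k+2$. By (\ref{bigover}), the set $Y$ is overweight for $K'$.

Color $G''$ using one color on its vertices in $Y\setminus\{y'\}$ and distinct colors elsewhere. This shows
$$\Delta-k<\chi_f(G'')\leq|X'|-|Y|+2\leq|X'|-k.$$
Hence $|X'|=D$, that is, $D-|K'|=|S'|\leq2k+1$. Lemma \ref{over} now applies to $K'$. It gives $|S'|=k+2$ and $D-|K'|\geq k+3$, a contradiction. \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{supply}:} Let $K$ be a large core. Write
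$$\phi=\phi_K,\qquad b=\sum_{x\in S}\beta(x),\qquad\Sigma=\sum_{x\in S}\beta(x)d^*(x).$$
Then $\Sigma\leq(e-1)b$. By Lemma \ref{fixed}(a), $b$ is the integral of $|I\cap S|$ over the colors for which $K$ is empty.

Let $\eta$ be the measure of the colors for which $I\cap S$ is overweight. The colors for which $K$ is empty have measure $\phi+\eta$. The colors missing $K$ have measure $c-m=e-s$. If such a color has $K$ occupied, then $w(I\cap S)=w_K$, so $|I\cap S|\geq2$. Therefore
\begin{equation}\label{budget}
b+2(e-s-\phi-\eta)\leq|S|.
\end{equation}
Since $m\geq8k+15$, inequality (\ref{oversize}) shows that every overweight set has at least $9$ vertices. In particular, $\eta\leq b/9$.

\medskip
\noindent{\bf Case 1:} $e\geq2k+2$. Here $e>2s$. From (\ref{budget}) and $|S|\leq e$ we get
$$\frac79b\leq b-2\eta\leq2\phi-(e-2s)<2\phi.$$
So $\phi>0$ and $b<3\phi$. As $e\leq2k+5$, we have $\Sigma\leq(6k+12)\phi<m\phi$.

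\medskip
\noindent{\bf Case 2:} $e\leq2k+1$, and $S$ contains an overweight set. By Lemmas \ref{over} and \ref{square}, we have $|S|=k+2$ and $e=k+2+g$ with $g\geq2$. The overweight set has at least $9$ vertices, so $k\geq7$.

The colors missing $K$ have measure $e-s>g+1$. Those with $w(I\cap S)\geq w_K$ have measure at most $w(S)/w_K<\frac32$, and all the others are counted by $\phi$. Thus $\phi>g-\frac12\geq\frac34g$. Using $b\leq|S|$, $g\geq2$, and $k\geq7$, we obtain
$$\Sigma\leq(k+2)(k+1+g)\leq\frac g2(k+2)(k+3)\leq\frac{3g}4(k+1)^2<m\phi.$$

\noindent{\bf Case 3:} $e\leq2k+1$, and $S$ contains no overweight set. Then $\eta=0$, and (\ref{bigover}) gives $b\leq(k+1)\phi$. If $\phi=0$, then $\Sigma=0$. This is the case of equality allowed in the lemma.

{\bf Subcase 3a:} $0<\phi\leq1$. Let $x\in S$. If a color $I$ misses $N[x]\cap X$, then it misses $K$, and $(I\cap S)\cup\{x\}$ is independent. This set is not overweight, so $w(I\cap X)<w_K$ and $I$ is counted by $\phi$. Hence
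$$c-\phi\leq|N[x]\cap X|\leq D-d^*(x).$$
So $d^*(x)\leq s+\phi<k+2$. It follows that $\Sigma\leq(k+1)b\leq(k+1)^2\phi<m\phi$.

{\bf Subcase 3b:} $\phi>1$. By Lemma \ref{fixed}(c), the vertices of $K$ have neighbors outside $X$, so $|S|\leq e-1$. Now (\ref{budget}) gives
$$b\leq2s-e-1+2\phi\leq(2k+3-e)+2(\phi-1).$$
The numbers $e-1$ and $2k+3-e$ have sum $2k+2$, so their product is at most $(k+1)^2$. Also $2(e-1)\leq4k\leq(k+1)^2$. Therefore
$$\Sigma\leq(e-1)b\leq(k+1)^2+(k+1)^2(\phi-1)<m\phi.$$

The inequality is strict except when $\phi=0$ and $S$ contains no overweight set. This proves the lemma. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{abz} R.~Aharoni, E.~Berger, and R.~Ziv, Independent systems of representatives in weighted graphs, {\it Combinatorica} {\bf 27} (2007), 253--267.
\bibitem{bk} O.~V.~Borodin and A.~V.~Kostochka, On an upper bound of a graph's chromatic number, depending on the graph's degree and density, {\it J. Combin. Theory Ser. B} {\bf 23} (1977), 247--250.
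\bibitem{brooks} R.~L.~Brooks, On colouring the nodes of a network, {\it Proc. Cambridge Philos. Soc.} {\bf 37} (1941), 194--197.
\bibitem{dsv} Z.~Dvo\v{r}\'ak, J.-S.~Sereni, and J.~Volec, Subcubic triangle-free graphs have fractional chromatic number at most $14/5$, {\it J. London Math. Soc.} {\bf 89} (2014), 641--662.
\bibitem{ek} K.~Edwards and A.~D.~King, Bounding the fractional chromatic number of $K_\Delta$-free graphs, {\it SIAM J. Discrete Math.} {\bf 27} (2013), 1184--1208.
\bibitem{ehk} T.~Emden-Weinert, S.~Hougardy, and B.~Kreuter, Uniquely colourable graphs and the hardness of colouring graphs of large girth, {\it Combin. Probab. Comput.} {\bf 7} (1998), 375--386.
\bibitem{fmr} B.~Farzad, M.~Molloy, and B.~Reed, $(\Delta-k)$-critical graphs, {\it J. Combin. Theory Ser. B} {\bf 93} (2005), 173--185.
\bibitem{haxell} P.~E.~Haxell, A note on vertex list colouring, {\it Combin. Probab. Comput.} {\bf 10} (2001), 345--347.
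\bibitem{hp} X.~Hu and X.~Peng, The fractional chromatic number of $K_\Delta$-free graphs, arXiv:2107.00916.
\bibitem{king} A.~D.~King, Hitting all maximum cliques with a stable set using lopsided independent transversals, {\it J. Graph Theory} {\bf 67} (2011), 300--305.
\bibitem{klp} A.~D.~King, L.~Lu, and X.~Peng, A fractional analogue of Brooks' theorem, {\it SIAM J. Discrete Math.} {\bf 26} (2012), 452--471.
\bibitem{ms} A.~Martinsson and R.~Steiner, Local Shearer bound, arXiv:2501.00567.
\bibitem{mrbook} M.~Molloy and B.~Reed, {\it Graph Colouring and the Probabilistic Method}, Springer, 2002.
\bibitem{mr} M.~Molloy and B.~Reed, Colouring graphs when the number of colours is almost the maximum degree, {\it J. Combin. Theory Ser. B} {\bf 109} (2014), 134--195.
\bibitem{rv} B.~Rabern and C.~Vlessis, A partition proof of the Borodin--Kostochka conjecture, arXiv:2612.39535.
\bibitem{reed} B.~Reed, A strengthening of Brooks' theorem, {\it J. Combin. Theory Ser. B} {\bf 76} (1999), 136--149.
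\bibitem{wang} H.~Wang, A proof of the Borodin--Kostochka conjecture, arXiv:2612.33470.
\end{thebibliography}

\end{document}
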